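\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\PP{\mathbb P}
\def\O{\mathcal O}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\K{\mathcal K}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sing}{Sing}

\title{Semistable reduction over Stein spaces without shrinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every projective morphism onto a Stein variety has a semistable reduction over an alteration of the whole base. Among the bases that are projective over a Stein space, we determine those with the same property. Over all the others, semistable reduction fails even if infinite branched coverings are allowed.
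\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Semistable reduction is the relative form of resolution of singularities. One alters the base of a morphism and modifies its total space until the morphism is locally a product of normal crossing degenerations. In characteristic zero this was achieved for one-dimensional bases in \cite{KKMS}, for families of curves by de Jong \cite{deJ}, and for arbitrary morphisms of algebraic varieties by Abramovich--Karu \cite{AK} and Adiprasito--Liu--Temkin \cite{ALT}. The analytic version is due to Enokizono and Hashizume \cite[Theorem~1.1]{EH}. It applies to a projective morphism $f\colon X\to B$ whose base is projective over a Stein space, and it gives a semistable reduction over a neighbourhood of any compact subset of $B$. They ask whether the shrinking or the projectivity can be dispensed with if infinite discrete coverings of the base are admitted \cite[Question~1.2]{EH}. The related results known to us do not decide this: the relative desingularization of \cite{ATW} needs a non-canonical modification of a noetherian base, and \cite[Theorem~4.11]{Jia} concerns compact manifolds. We prove that over a Stein base neither shrinking nor infinite coverings are needed.

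\begin{thm}[Simplified version of Theorem~\ref{main}]\label{intromain}
Let $f\colon X\to B$ be a projective surjective morphism of complex analytic varieties. Assume that $B$ is Stein or, more generally, that $X$ is projective over a Stein space. Then there are an alteration $B'\to B$ and a modification $X'$ of a main component of $X\times_BB'$ such that $B'$ and $X'$ are smooth and $f'\colon X'\to B'$ is semistable. All these morphisms are projective over every relatively compact open subset of $B$.
\end{thm}

A \emph{main component} is an irreducible component dominating $B'$. It is unique if the general fiber of $f$ is irreducible. A proper surjective morphism $f'\colon X'\to B'$ of manifolds with reduced simple normal crossing divisors $\Delta_{X'}$, $\Delta_{B'}$ is \emph{semistable} if in suitable local coordinates it reads
\[
t_i=\prod_{j\in I_i}x_j\qquad(1\le i\le\dim B').
\]
Here the $I_i$ are disjoint and non-empty, $\Delta_{B'}=\{t_1\cdots t_k=0\}$, $|I_i|=1$ for $i>k$, and $\Delta_{X'}$ consists of $f'^{-1}(\Delta_{B'})$ and of some hyperplanes $x_j=0$ with $j\notin\bigcup I_i$. A \emph{semistable model} of $f$ over $B'$ is a semistable $f'\colon X'\to B'$ together with a bimeromorphic $B'$-map $\mu$ from $X'$ to a main component of $X\times_BB'$. It is a \emph{semistable reduction} if $\mu$ is a morphism.

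A composite of projective morphisms becomes projective after shrinking, so Theorem~\ref{intromain} contains \cite[Theorem~1.1]{EH}. Globally such a composite need not be projective, and this turns out to be a real obstruction. In the next theorem, \emph{discrete alterations} (Definition~\ref{discrete}) include infinite branched coverings with analytic branch locus, preceded and followed by modifications.

\begin{thm}\label{classification}
Let $\pi\colon B\to S$ be a projective morphism from an analytic variety to a Stein space. The following are equivalent.
\begin{enumerate}
\item[(a)] Every projective surjective morphism from a variety to $B$ has a semistable reduction over an alteration of $B$.
\item[(b)] Every such morphism has a semistable reduction over a discrete alteration of $B$.
\item[(c)] The set of $s\in S$ with $\dim\pi^{-1}(s)>0$ is discrete.
\end{enumerate}
\end{thm}

Thus the shrinking cannot be removed for $B=\PP^1\times\C$. Nor can ``projective'' be replaced by ``proper'' for $B=\C^3$, even with discrete alterations (Corollary~\ref{proper}). This answers \cite[Question~1.2]{EH} as far as semistable reduction is concerned. For the bases excluded by (c), the only thing that fails is that $X'$ should dominate $X$ everywhere.

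\begin{thm}\label{models}
Let $f\colon X\to B$ be a projective surjective morphism of analytic varieties. Assume either that
\begin{enumerate}
\item $B$ is projective over a Stein space, or that
\item $B$ is arbitrary and the general fiber of $f$ is irreducible and not uniruled.
\end{enumerate}
Then $f$ has a semistable model $(f',\mu)$ over an alteration of $B$ such that $\mu$ is a morphism over a dense Zariski open subset $U\subseteq B$. In case \textup{(1)}, $U$ can be chosen to contain any given compact set.
\end{thm}

We follow Abramovich's idea, explained in \cite[Subsection~4.5]{EH}, of pulling back a reduction of a universal family over a Hilbert scheme. That argument uses the shrinking twice. One use is the final base change, whose degree depends on all the cones of the pulled back family. We avoid it by pulling back a family that is already semistable. A subdivision of the kind studied in \cite[Section~3]{ALT} then suffices.

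The other use, the embedding $X\subseteq B\times\PP^N$, is more serious. The power of a relatively ample bundle that is needed to embed a fiber is only locally bounded on the base. For smooth $X$ one could appeal to Takayama's embedding theorem for weakly $1$-complete manifolds \cite{Tak}. The general case cannot be reduced to that one, because resolution of singularities gives projectivity only over compact sets. Our main new ingredient is the following global Chow lemma.

\begin{thm}\label{chow}
Let $X$ be an analytic variety of dimension $n$ which is projective over a Stein space $S$. Then there are a projective modification $\Gamma\to X$ and a finite $S$-morphism $\Gamma\to S\times\PP^n$.
\end{thm}

The proof is by induction on $n$. If the general fiber has positive dimension, we fiber by curves in the spirit of \cite{deJ}, using stable maps and Cornalba's polarization \cite{Cor}. If $X\to S$ is bimeromorphic, we apply the induction hypothesis to infinitely many exceptional subvarieties and merge the resulting maps into finitely many by interpolation.

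Section~\ref{sec2} collects what we need on toroidal geometry and stable maps. Theorem~\ref{chow} is proved in Section~\ref{sec3}, and Theorems~\ref{intromain}--\ref{models} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

Our conventions are those of \cite{EH}. In particular, spaces are Hausdorff and second countable, and a \emph{variety} is reduced and irreducible. Analytic subsets are closed. An \emph{alteration} is a proper, surjective, generically finite morphism of varieties, and a \emph{modification} is a bimeromorphic alteration.

A proper morphism is \emph{projective} if its source carries a line bundle which, locally on the target, has a relatively very ample power. It is equivalent that the bundle be ample on every fiber \cite[\S1]{Nak}. We call a proper morphism \emph{compactly projective} if it is projective over every relatively compact open subset of the target. Such morphisms are closed under composition. If $V$ is a variety and $\Sigma\supseteq\Sing V$ is a nowhere dense analytic subset, there is a compactly projective resolution of $V$ which is an isomorphism outside $\Sigma$ and turns $\Sigma$ into a simple normal crossing divisor \cite{BM,Wlo}. We call it a \emph{log resolution}.

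\begin{lem}\label{sections}
Let $Y$ be a variety.
\begin{enumerate}
\item Let $Y\to S$ be a composite of projective morphisms with $S$ Stein, and let $K\subseteq S$ be compact. Then some line bundle on $Y$ has finitely many global sections which embed the inverse image of a neighbourhood of $K$ into a projective space.
\item A globally generated line bundle on $Y$ is generated by $\dim Y+1$ sections.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A suitable product of powers of the given relatively ample bundles is very ample over a neighbourhood of $K$. By Cartan's Theorem~A, finitely many global sections generate its direct image near $K$. Multiply them by $1$ and by finitely many functions on $S$ that embed a neighbourhood of $K$.

(2) By Baire's theorem there is a section which is non-zero at each point of a given countable set. Choose the sections successively, so that each vanishes identically on no component of the common zero set of its predecessors.
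\end{proof}

Write $\D$ for the unit disc and $\D^*=\D\setminus\{0\}$.

\begin{defn}[Discrete alteration]\label{discrete}
A \emph{discrete alteration} of $B$ is a composite $B'\to B_1\xrightarrow{q}B$ of morphisms of varieties, where $B'\to B_1$ is a modification and the following hold for some nowhere dense analytic subset $\Sigma\subseteq B$.
\begin{enumerate}
\item[(i)] The map $q$ is an unbranched covering over $B\setminus\Sigma$, possibly of infinite degree.
\item[(ii)] For every holomorphic $\gamma\colon\D\to B$ with $\gamma(\D^*)\cap\Sigma=\emptyset$, each connected component of the induced covering of $\D^*$ has finite degree, and its map to $B_1$ extends holomorphically across the puncture.
\end{enumerate}
\end{defn}

For example, let $B_0\to B$ be an alteration. Let $B_1\to B_0$ be unbranched outside a nowhere dense analytic subset of $B_0$ and, locally on $B_0$, a disjoint union of finite coverings. Then the composite $q$ satisfies (i) and (ii).

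\subsection{Toroidal geometry}

We use the algebraic theorem in the following form.

\begin{thm}[\cite{AK}, \cite{ALT}; see also {\cite[Theorem~4.7]{EH}}]\label{algebraic}
Let $\mathcal Y\to H$ be a surjective morphism of complex projective varieties with geometrically integral generic fiber, and let $\mathcal Z\subsetneq\mathcal Y$ be closed. Then it has a semistable reduction $\mathcal Y'\to H'$ over an alteration $H'\to H$, with $\mathcal Y'$ and $H'$ projective, such that $\Delta_{\mathcal Y'}$ contains the inverse image of $\mathcal Z$ and the exceptional set.
\end{thm}

We also use the dictionary between strict toroidal pairs and conical complexes; see \cite{KKMS} and \cite[Subsection~2.1]{EH}. Subdivisions give modifications which are isomorphisms off the boundary, projective subdivisions give projective modifications, and semistable maps of complexes give semistable morphisms. If $\ell$ is a function on a complex which is integral linear on each cone, \emph{cutting along $\ell$} means dividing every cone into its parts $\ell\ge0$ and $\ell\le0$. This subdivision is projective, with good function $|\ell|$.

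The combinatorics of the next lemma is a form of the triangulation of Cayley polytopes of products of simplices in \cite[Section~3]{ALT}. We give a direct proof, since our complexes are infinite.

\begin{lem}\label{basechange}
Let $\mathcal Y\to H$ be a semistable morphism of smooth projective varieties with connected fibers. Let $B$ be a smooth variety with a simple normal crossing divisor $\Delta_B$, and let $\rho\colon B\to H$ be a morphism with $\rho^{-1}(\Delta_H)\subseteq\Delta_B$. Then $X_1=\mathcal Y\times_HB$ has a compactly projective modification $X'$ which is semistable over $B$. Its boundary is the union of the inverse images of $\Delta_{\mathcal Y}$ and $\Delta_B$, and $X'\to X_1$ is an isomorphism outside the boundary.
\end{lem}

\begin{proof}
Number the components $D_i$ of $\Delta_H$, $E_e$ of $\Delta_{\mathcal Y}$ and $F_r$ of $\Delta_B$ by positive integers. The pullbacks of $D_i$ are $\sum_{e\in I_i}E_e$ and $\sum_ra_{ir}F_r$, where the $I_i$ are disjoint. Call $e$ \emph{horizontal} if it belongs to no $I_i$. After absorbing units, $X_1$ is locally defined in affine space by the equations
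\[
\prod_{e\in I_i}x_e=\prod_rt_r^{a_{ir}},
\]
in which only the divisors through the given point occur. This is a complete intersection which is smooth in codimension one, hence a normal toric variety. Its cone $\sigma$ is
\[
\xi_e\ge0,\qquad \eta_r\ge0,\qquad \sum_{e\in I_i}\xi_e=\sum_ra_{ir}\eta_r,
\]
with the lattice of integer points. Here $\xi_e$ and $\eta_r$ are the functions attached to the global Cartier divisors pulled back from $E_e$ and $F_r$. They distinguish the rays of $\sigma$, so $X_1$ is a strict toroidal variety. They are defined on its whole complex.

For $e\in I_i$ put
\[
p_e=\sum_{e'\in I_i,\ e'\le e}\xi_{e'},\qquad c_{ir}=\sum_{r'<r}a_{ir'}\eta_{r'},\qquad
p_{er}=\min\{\max\{p_e-c_{ir},0\},\,a_{ir}\eta_r\}.
\]
First cut along all $p_e-c_{ir}$. The functions $p_{er}$ are then linear on each cone. Next cut along all
\begin{equation}\label{cuts}
p_{er}-l\eta_r\quad\text{and}\quad p_{er}-p_{e'r}-l\eta_r,
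\end{equation}
where $l\in\Z$ and $e,e'$ are any non-horizontal indices. On a finite subcomplex there are only finitely many distinct non-trivial cuts. We therefore obtain a compactly projective toroidal modification $X'\to X_1$.

It remains to check semistability over a cone $\sigma$ as above. Call $e\in I_i$ \emph{free} if it occurs in $\sigma$ and is not the largest such element of $I_i$. The $\eta_r$, the horizontal $\xi_e$ and the $p_e$ with $e$ free form lattice coordinates on $\sigma$. A maximal cell of the first subdivision assigns to each free $e\in I_i$ an index $r(e)$, weakly increasing on $I_i$, such that $y_e=p_e-c_{i,r(e)}$ lies between $0$ and $a_{i,r(e)}\eta_{r(e)}$. Replace the coordinate $p_e$ by $y_e$. The cell is then, as a cone with a lattice, the product of the horizontal orthant and of cones $C_r$. The coordinates of $C_r$ are $\eta_r\ge0$ and the $y_e$ with $r(e)=r$, and $C_r$ is defined by one chain
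\[
0\le y_{e_1}\le\dots\le y_{e_m}\le a_{ir}\eta_r
\]
for each $i$. On this cell every $p_{er}$ equals $0$, $a_{ir}\eta_r$, or one of the coordinates $y$ of $C_r$. So \eqref{cuts} divides the slice $\eta_r=1$ of $C_r$ by all hyperplanes $y\in\Z$ and $y-y'\in\Z$. This is the standard triangulation into unimodular simplices. Hence each maximal cone of the subdivision of $\sigma$ is generated by a lattice basis whose members map to $0$ or to primitive generators of rays of the base. Thus $X'\to B$ is semistable.
\end{proof}

\subsection{Families of stable maps}

Let $X\to S$ be a projective morphism with a relatively ample bundle $L$, and fix $g\ge0$ and $e\ge1$. Let $\mathcal M$ be the analytic stack of stable maps of genus $g$ and $L$-degree $e$ to the fibers of $X\to S$. Over a small open set $U\subseteq S$, some power $L^m$ embeds $X$ in $U\times\PP^N$. There $\mathcal M$ is a closed substack of $U\times\overline{\mathcal M}_g(\PP^N,me)$, whose second factor is a proper Deligne--Mumford stack with projective coarse space \cite{BeMa,FP}. Let $C\to M$ be the map of coarse spaces induced by the universal curve. Locally on $M$ it is the quotient of a flat family of nodal curves by a finite group. Both spaces are proper over $S$, and there is an evaluation map $u\colon C\to X$. The point of the next proposition is that the exponent $m$ plays no role.

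\begin{prop}\label{stablemaps}
The space $M$ is projective over $S$. Moreover, $C$ carries a line bundle which is nef over $S$, and relatively ample and relatively generated over $M$.
\end{prop}

\begin{proof}
We write line bundles additively and omit $u^*$. Let $\omega$ be the relative dualizing sheaf of the universal curve, and put $A=\omega+3L$. By stability, $A$ is ample on the fibers.

We claim that $A_0=\omega+2L$ is nef over $S$. Its degree on a component of a fiber is non-negative by stability. It remains to test it on a section $\sigma$ of a family of stable maps to a fiber $X_s$, parametrized by a smooth projective curve $R$. After a finite base change, $\sigma$ lifts to a component $Y$ of the normalization of the total space, where $Y\to R$ is a nodal family with smooth connected general fiber. We may also assume that $\omega$ pulls back to $\omega_{Y/R}+D$, with $D$ a sum of disjoint sections in the smooth locus. Let $d$ be the degree of $L$ on the fibers of $Y\to R$. If $d=0$, then $(Y,D)$ is a family of stable pointed curves, and $\omega_{Y/R}+D$ is nef \cite[Proposition~4.7]{Kol}. If $\sigma\subseteq D$, then $\omega\cdot\sigma=0$. In the remaining case we compute on the minimal resolution of $Y$, which is crepant. The class $L-d\sigma$ has degree zero on the general fiber, so $(L-d\sigma)^2\le0$ by the Hodge index theorem. Since $L$ is nef and $d\ge1$, we get $\sigma^2\le2L\cdot\sigma$. Hence
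\[
\omega\cdot\sigma\ge\omega_{Y/R}\cdot\sigma=-\sigma^2\ge-2L\cdot\sigma,
\]
which proves the claim.

It follows that the Deligne pairings $\langle A_0,A_0\rangle$, $\langle A_0,L\rangle$ and $\langle L,L\rangle$ are nef on the fibers of $M\to S$. By \cite{Cor}, the self-pairing of $\omega+\O(3)$ is an ample $\Q$-line bundle on the coarse space of $\overline{\mathcal M}_g(\PP^N,me)$. So on each fiber of $M\to S$, some positive combination of our three nef classes is ample. Then every positive combination is ample, and in particular so is $\langle A,A\rangle$.

The degree of $A$ on the curves is $2g-2+3e$, so only finitely many dual graphs occur. Consider an automorphism of a stable map which fixes the dual graph. On a non-contracted component it is a deck transformation of a map of degree at most $e$. On a contracted component it is an automorphism of a stable pointed curve of bounded type. Hence one integer $r$ is divisible by the orders of all automorphism groups. The bundles $r\langle A,A\rangle$ and $rA$ descend to $M$ and $C$. In particular $M$ is projective over $S$.

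Finally, there is $k=k(g,e)$ such that $kA$ is generated and has vanishing $H^1$ on every fiber. In a local chart of $\mathcal M$ with automorphism group $G$, choose a section of $kA$ with no zero on a given $G$-orbit in the central curve. The product of its translates is an invariant section of $k|G|A$ which does not vanish on that orbit. So $krA$ is relatively generated on $C$ over $M$, and it is the required bundle.
\end{proof}

\section{A global Chow lemma}\label{sec3}

In this section $S$ is a Stein space.

\begin{defn}[Separating map]
Let $X$ be a variety which is proper over $S$. A meromorphic map $\psi\colon X\dashrightarrow Q$ to a projective variety is \emph{separating} if its graph $\Gamma_\psi\subseteq X\times Q$ is finite over $S\times Q$.
\end{defn}

\begin{lem}\label{formal}
Suppose that $X$ has a separating map $\psi$.
\begin{enumerate}
\item The product of $\psi$ with any meromorphic map to a projective variety is separating.
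\item For every $n\ge\dim X$ there is a separating map $X\dashrightarrow\PP^n$.
\item If $X\to X_0$ is an alteration over $S$, then $X_0$ has a separating map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fibers of the new graph inject into fibers of the old one.

(2) Embed $Q$ in $\PP^N$ with $N>n$. By a dimension count, some linear subspace of codimension $n+1$ misses the image of $\Gamma_\psi$. Projection from it does not change the pullback of $\O(1)$ to $\Gamma_\psi$, which is ample over $S$. So $\Gamma_\psi$ is finite over $S\times\PP^n$, and so is its image in $X\times\PP^n$.

(3) Let $d$ be the degree. Summing $\psi$ over general fibers defines a map $X_0\dashrightarrow\mathrm{Sym}^dQ$. It is meromorphic, since its graph is the image of a union of components of the $d$-fold fiber product of $\Gamma_\psi$ over $X_0$. If $(x_0,\sum z_i)$ lies on this graph, then $(x,z_1)\in\Gamma_\psi$ for some $x$ over $x_0$. Given $\sum z_i$ and the image of $x_0$ in $S$, this leaves finitely many $x_0$.
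\end{proof}

By (2), Theorem~\ref{chow} says exactly that every variety projective over $S$ has a separating map.

\subsection{Fibers of positive dimension}

\begin{lem}\label{regularity}
Let $p\colon Y\to P$ be a surjective morphism of varieties which are proper over $S$. Let $H$ be a line bundle on $P$ which is relatively ample and relatively generated over $S$. Let $A$ be a line bundle on $Y$ which is nef over $S$, and relatively ample and relatively generated over $P$. Then $Y$ has a separating map.
\end{lem}

\begin{proof}
Put $n=\dim Y$, let $\pi\colon P\to S$ be the structure map, and let $\K$ be the direct image of the canonical sheaf of a resolution of $Y$. For $j,l\ge1$ the bundle $A^j\otimes p^*H^l$ is ample over $S$. The relative Kawamata--Viehweg vanishing theorem \cite[Theorem~3.7]{Nak} and the Leray spectral sequence give
\[
R^ip_*(\K\otimes A^j)=0,\qquad R^i\pi_*\bigl(p_*(\K\otimes A^j)\otimes H^l\bigr)=0\qquad(i,j,l\ge1).
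\]
Let $j\ge n+1$. We apply relative Castelnuovo--Mumford regularity \cite[Example~1.8.24]{Laz}, whose proof by Koszul complexes is the same for analytic spaces. It shows that $\K\otimes A^j$ is generated over $P$ and that $p_*(\K\otimes A^j)\otimes H^j$ is generated over $S$. As $S$ is Stein, $\K\otimes N^j$ is globally generated, where $N=A\otimes p^*H$.

Let $\widehat Y$ be the component of $\PP(\K)$ dominating $Y$. It is a modification of $Y$, and its fibers over $S$ are projective. By Lemma~\ref{sections}(2), the bundles $\O_{\widehat Y}(1)\otimes N^{n+1}$ and $\O_{\widehat Y}(1)\otimes N^{n+2}$ define a morphism $\psi\colon\widehat Y\to\PP^n\times\PP^n$. A curve in a fiber over $S$ which is contracted by $\psi$ has $N$-degree zero, so it is contracted in $Y$. Therefore the image of $\widehat Y$ in $Y\times\PP^n\times\PP^n$ is finite over $S\times\PP^n\times\PP^n$.
\end{proof}

\begin{prop}\label{fibercase}
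Assume Theorem~\ref{chow} in dimensions less than $n$. Let $X\to S$ be a projective surjective morphism of varieties with $\dim X=n>\dim S$. Then $X$ has a separating map.
\end{prop}

\begin{proof}
Every point of $X$ lies on a curve in a fiber. By Baire's theorem, the evaluation map $u\colon C\to X$ is therefore surjective for some $(g,e)$. For an analytic subset $P\subseteq M$, let $C_P$ be its inverse image in $C$. Choose an irreducible $P$ of minimal dimension with $u(C_P)=X$.

We claim that $\dim P=n-1$. Clearly $\dim P\ge n-1$. Let $I$ be the image of $C_P$ in $P\times X$. The map $I\to P$ is open, because $C_P\to P$ is open, and its fibers have pure dimension one. So $I$ has pure dimension $\dim P+1$. If $\dim P\ge n$, every fiber of $I\to X$ is a compact analytic set of positive dimension in a fiber of $P\to S$. By Proposition~\ref{stablemaps}, some relatively ample bundle on $P$ has a non-zero section. Its zero set $P'$ meets all these fibers, so $u(C_{P'})=X$. The same then holds for one component of $P'$, contradicting minimality.

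Consequently some component $Y$ of $C_P$ is an alteration of $X$ and dominates $P$. By assumption there is a modification $P_1\to P$ with a finite $S$-morphism $P_1\to S\times\PP^{n-1}$. Let $Y_1$ be the main component of $Y\times_PP_1$. Apply Lemma~\ref{regularity} to $Y_1\to P_1$, with $H$ the pullback of $\O(1)$ and $A$ the pullback of the bundle of Proposition~\ref{stablemaps}. Then $Y_1$ has a separating map, and hence so has $X$ by Lemma~\ref{formal}(3).
\end{proof}

\subsection{The bimeromorphic case}

\begin{prop}\label{bircase}
Assume Theorem~\ref{chow} in dimensions less than $n$. Let $f\colon X\to S$ be a projective modification of normal varieties of dimension $n$. Then $X$ has a separating map.
\end{prop}

\begin{proof}
Let $L$ be $f$-ample. The coherent sheaf $f_*L^{-1}$ is non-zero, so $L^{-1}$ has a non-zero section $\varepsilon$. If $\sigma$ is a section of $L^k$, then $\varepsilon^k\sigma\in\O(X)=\O(S)$. Choose a nowhere dense analytic subset $\Sigma\subseteq S$ such that $f$ is an isomorphism and $\varepsilon$ has no zero over $S\setminus\Sigma$.

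\smallskip
\noindent\emph{Step 1: Arcs and tests.}
In this proof an \emph{arc} is a holomorphic germ $\gamma\colon(\C,0)\to X$ whose image is not contained in $f^{-1}(\Sigma)$. For a coherent ideal $\I$ on $X$ or on $S$, let $o(\I)\in\Z_{\ge0}\cup\{\infty\}$ be the order of its pullback by $\gamma$, regarded as a function of $\gamma$. We use the same notation for tuples of functions, and for analytic subsets by means of their reduced ideals. Thus $o(\emptyset)=0$, the function $o$ is increasing on analytic subsets, and $o(\Sigma)<\infty$.

For $s\in S$, we write $\alpha\lesssim_s\beta$ on a set of arcs if there are $N\ge1$ and $h\in\O(S)$ with $h(s)\ne0$ such that
\[
\alpha\le N\beta+o(h)
\]
for all arcs of the set, wherever their centers lie. This relation is transitive and compatible with sums. It arises as follows. Let $\I,\J$ be coherent ideals on a space $X^*$ which is proper over $S$. Then, for arcs in $X^*$,
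\begin{equation}\label{null}
V(\I)\subseteq V(\J)\text{ over a neighbourhood of }s\quad\Longrightarrow\quad o(\I)\lesssim_so(\J).
\end{equation}
Indeed, the Nullstellensatz gives $\J^N\subseteq\I$ near the compact fiber over $s$. The kernel of the map from $\O_S$ to the direct image of $\O_{X^*}/(\I:\J^N)$ is coherent, and it is the unit ideal at $s$. By Theorem~A it has a global section $h$ with $h(s)\ne0$. Then $h\J^N\subseteq\I$ on all of $X^*$.

A \emph{test} is a pair $(b,G)$, where $b\in\O(S)^{n+1}$ and $G\subseteq X\times\PP^n$ is a subset with finite fibers over $S\times\PP^n$. An arc \emph{passes} the test if $o(b)<\infty$ and
\[
\Bigl(\gamma(0),\ \lim_{\tau\to0}[b(f(\gamma(\tau)))]\Bigr)\in G.
\]
It suffices to find finitely many tests such that every arc centered over $\Sigma$ passes one of them. To see this, discard the tests with $b=0$ and let $\psi$ be the product of the maps $[b]\colon X\dashrightarrow\PP^n$. Every point $(x,z)\in\Gamma_\psi$ is the limit along an arc for which all $o(b)$ are finite. If $f(x)\in\Sigma$, this arc passes some test $(b,G)$, so $x$ and the corresponding component of $z$ form a point of $G$. Hence $f(x)$ and $z$ determine $x$ up to finitely many choices. If $f(x)\notin\Sigma$, then $f(x)$ determines $x$.

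\smallskip
\noindent\emph{Step 2: One irreducible subset.}
Let $Z\subseteq\Sigma$ be an irreducible analytic subset. We construct $n$ tests $(a_j,G_j)$, $0\le j<n$, and for each $j$ a set of \emph{$j$-good} arcs, all of which pass $(a_j,G_j)$. They will satisfy, for $s\in Z$ outside a nowhere dense analytic subset,
\begin{align}
o(a_j)&\lesssim_so(\Sigma)&&\text{on the $j$-good arcs},\label{good}\\
o(Z)&\lesssim_s0&&\text{on the arcs which are $j$-good for no $j$}.\label{bad}
\end{align}

Let $W_0$ be the union of the components of $f^{-1}(Z)$ that map onto $Z$. Suppose that $W_j\subseteq W_0$ has been defined and that all its components map onto $Z$. They are finite in number, since they all meet one compact fiber, and their dimensions are less than $n$. By assumption and Lemma~\ref{formal}(2), each has a separating map to $\PP^n$. After linear changes of coordinates, these maps together have the form $[1:g_1:\dots:g_n]$, with $g_i$ meromorphic on $W_j$.

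The tuples $(u_0,\dots,u_n)$ such that $u_i=g_iu_0$ on $W_j$ form a coherent subsheaf of $\O_X^{n+1}$. Pick a general point on each component of $W_j$. After a twist by a large power $L^k$, this subsheaf is generated at these points by global sections. We obtain $\sigma_j\in H^0(X,L^k)^{n+1}$ which induces the given maps and whose common zero set $V_j$ contains no component of $W_j$. The graph $G_j$ of $[\sigma_j]|_{W_j}$ is finite over $S\times\PP^n$. Put $a_j=\varepsilon^k\sigma_j$, and let $W_{j+1}$ be the union of the components of $W_j\cap V_j$ that map onto $Z$. If $W_j$ is empty, take any non-zero $\sigma_j$ and $G_j=\emptyset$. The dimension drops at each step, so $W_n=\emptyset$.

Call an arc \emph{$j$-good} if $o(V_j)<o(W_j)$ and it passes $(a_j,G_j)$. Take $s\in Z$ outside the images of the discarded components of $f^{-1}(Z)$ and of the $W_j\cap V_j$. By \eqref{null} we have $o(a_j)\lesssim_so(\Sigma)+o(V_j)$. On $j$-good arcs $o(V_j)<o(W_j)\le o(\Sigma)$, and \eqref{good} follows.

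On the arcs that are not $j$-good, we claim that
\begin{equation}\label{descent}
o(W_j)\lesssim_so(W_j\cap V_j).
\end{equation}
If $o(V_j)\ge o(W_j)$, then $o(W_j)=o(\I_{W_j}+\I_{V_j})$, and \eqref{null} applies. Otherwise the arc lifts to the graph $X^*$ of $[\sigma_j]$, and the center of the lift is not in $G_j$. The inverse image of $W_j$ in $X^*$ is the union of $G_j$ and the inverse image of $W_j\cap V_j$. So \eqref{null} gives $o(W_j)\lesssim_so(G_j)+o(W_j\cap V_j)$, where $o(G_j)=0$. This proves \eqref{descent}. By the choice of $s$ we also have $o(Z)\lesssim_so(W_0)$ and $o(W_j\cap V_j)\lesssim_so(W_{j+1})$. Since $W_n=\emptyset$, we obtain \eqref{bad}.

\smallskip
\noindent\emph{Step 3: Interpolation.}
For an analytic subset $Z\subseteq\Sigma$ consider the following statement.
\begin{quote}
$(*_Z)$ There are finitely many tests such that, on the arcs which fail all of them, $o(\Sigma)\lesssim_so(Z)$ for every $s\in S$.
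\end{quote}
The statement $(*_\Sigma)$ is trivial. The statement $(*_\emptyset)$ finishes the proof: taking $s=f(\gamma(0))$ shows that an arc $\gamma$ failing all the tests has $o(\Sigma)=0$. It therefore suffices to deduce from $(*_Z)$, with $Z\ne\emptyset$, the statement $(*_{Z'})$ for some $Z'\subseteq Z$ of smaller dimension.

Let $Z_\lambda$ be the irreducible components of $Z$, and let $(a_{\lambda j},G_{\lambda j})$ be the tests of Step~2 for $Z_\lambda$. Choose $s_\lambda\in Z_\lambda$ as in Step~2 and on no other component, so that $o(Z)\lesssim_{s_\lambda}o(Z_\lambda)$. By \eqref{good}, \eqref{bad} and $(*_Z)$, there are $N_\lambda\ge1$ and $h_\lambda\in\O(S)$ with $h_\lambda(s_\lambda)\ne0$ and with the following property. If an arc fails the tests of $(*_Z)$ and satisfies $o(Z_\lambda)>o(h_\lambda)$, then for some $j$
\begin{equation}\label{estimate}
\text{it passes }(a_{\lambda j},G_{\lambda j})\quad\text{and}\quad o(a_{\lambda j})\le N_\lambda\,o(Z_\lambda)+o(h_\lambda).
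\end{equation}

Put $\J_\lambda=\I_{Z_\lambda}^{N_\lambda+1}$ and $\J=\bigcap_\lambda\J_\lambda$. The intersection is locally finite, so $\J$ is coherent. Choose a global section $c_\lambda$ of $\bigcap_{\nu\ne\lambda}\J_\nu$ with $c_\lambda(s_\lambda)\ne0$. Its class modulo $\J$ is supported on $Z_\lambda$. Hence $\sum_\lambda c_\lambda a_{\lambda j}$ is a locally finite sum in $(\O_S/\J)^{n+1}$. By Cartan's Theorem~B it lifts to some $b_j\in\O(S)^{n+1}$, and
\[
b_j\equiv c_\lambda a_{\lambda j}\pmod{\J_\lambda}\qquad\text{for all }\lambda.
\]
The set $G_j=\bigcup_\lambda G_{\lambda j}$ has finite fibers over $S\times\PP^n$. Add the $n$ tests $(b_j,G_j)$ to those of $(*_Z)$.

Suppose that an arc fails the old tests and that $o(Z_\lambda)>o(c_\lambda h_\lambda)$ for some $\lambda$. With $j$ as in \eqref{estimate}, we have
\[
o(b_j-c_\lambda a_{\lambda j})\ge(N_\lambda+1)\,o(Z_\lambda)>o(c_\lambda a_{\lambda j}).
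\]
So $[b_j]$ and $[a_{\lambda j}]$ have the same limit along the arc, and the arc passes $(b_j,G_j)$.

An arc failing both the old and the new tests thus satisfies $o(Z_\lambda)=o(\I_{Z_\lambda}+(c_\lambda h_\lambda))$ for all $\lambda$. Put
\[
Z'=\bigcup_\lambda\bigl(Z_\lambda\cap\{c_\lambda h_\lambda=0\}\bigr).
\]
This is an analytic set of dimension less than $\dim Z$. On the arcs failing all the tests, \eqref{null} gives, for every $s\in S$,
\[
o(\Sigma)\lesssim_so(Z)\lesssim_s\sum_{\lambda\,:\,s\in Z_\lambda}o(Z_\lambda)\lesssim_so(Z').
\]
This is $(*_{Z'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chow}]
We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{formal}(3) we may assume that $X$ is normal. We may replace $S$ by the Stein factorization of $X\to S$, which is a normal Stein variety, finite over $S$. Now Proposition~\ref{fibercase} or Proposition~\ref{bircase} applies.
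\end{proof}

\section{Proof of the main theorems}\label{sec4}

\subsection{Reduction to the algebraic case}

The following is a global form of Abramovich's argument in \cite[Subsection~4.5]{EH}.

\begin{prop}\label{pullback}
Let $f\colon X\to B$ be a proper surjective morphism of varieties, let $Z\subsetneq X$ be an analytic subset, and let $\psi\colon X\dashrightarrow\PP^N$ be meromorphic. Assume that $\Gamma_\psi\to B\times\PP^N$ is bimeromorphic onto its image. Let $U\subseteq B$ be the Zariski open set over which this map is finite. Then there are a compactly projective alteration $B'\to B$ and a semistable model $(f'\colon X'\to B',\mu)$ of $f$ such that
\begin{enumerate}
\item[(i)] $f'$ is compactly projective;
\item[(ii)] $\mu$ is a morphism over $U$;
\item[(iii)] $\mu$ induces an open immersion $X'\setminus\Delta_{X'}\to(X\setminus Z)\times_BB'$.
\end{enumerate}
\end{prop}

\begin{proof}
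We are free to enlarge $Z$. Replacing $X$ by its normalization and $B$ by the Stein factorization, we may assume that the general fiber of $f$ is irreducible. Let $Y\subseteq B\times\PP^N$ be the image of $\Gamma_\psi$. Choose a nowhere dense analytic subset $Z_Y\subseteq Y$ such that $Y\dashrightarrow X$ identifies $Y\setminus Z_Y$ with an open subset of $X\setminus Z$.

Over a dense Zariski open set $B^\circ\subseteq B$, both $Y$ and $Z_Y$ are flat and the fibers of $Y$ are integral. The classifying map $B^\circ\to\Hilb(\PP^N)\times\Hilb(\PP^N)$ is meromorphic on $B$ by the flattening theorem \cite{Hir}. Let $H$ be the Zariski closure of its image, which is a projective variety, and let $B_0\subseteq B\times H$ be the graph. Every proper closed subvariety of $H$ has nowhere dense inverse image in $B_0$. In particular, the generic fiber of the first universal family $\mathcal Y\to H$ is geometrically integral. By flatness, $\mathcal Y$ is a variety and $\mathcal Y\times_HB_0$ is the main component of $Y\times_BB_0$. Let $\mathcal Z\subsetneq\mathcal Y$ be the union of the second universal family and $\Sing\mathcal Y$.

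Take $\mathcal Y'\to H'$ as in Theorem~\ref{algebraic}. Over a dense Zariski open set $H^\circ\subseteq H$, the map $H'\to H$ is finite \'etale, $\Delta_{H'}$ is empty, and $\mathcal Y'\setminus\Delta_{\mathcal Y'}\to(\mathcal Y\setminus\mathcal Z)\times_HH'$ is an open immersion. A component of $B_0\times_HH'$ dominating $B_0$ is an alteration of $B$. Let $(B',\Delta_{B'})$ be a log resolution of it such that $B'\setminus\Delta_{B'}$ lies over $B^\circ$ and over $H^\circ$. Lemma~\ref{basechange} gives a modification $X'$ of $\mathcal Y'\times_{H'}B'$ which is semistable over $B'$. It comes with a morphism $X'\to Y$, and hence with a bimeromorphic map $\mu$. Properties (i) and (iii) hold by construction.

The graph of $X'\dashrightarrow\Gamma_\psi$ lies in $X'\times_Y\Gamma_\psi$. Over $U$ it is therefore finite and bimeromorphic over the normal space $X'$, hence isomorphic to it. This proves (ii).
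\end{proof}

\subsection{Semistable reduction}

\begin{thm}\label{main}
Let $f\colon X\to B$ be a proper surjective morphism of analytic varieties and $Z\subsetneq X$ an analytic subset. Assume that $X$ is projective over a Stein space $S$. Then there are an alteration $B'\to B$ and a semistable reduction $(f'\colon X'\to B',\mu)$ of $f$ such that $B'\to B$, $f'$ and $\mu$ are compactly projective, and $\mu$ induces an open immersion $X'\setminus\Delta_{X'}\to(X\setminus Z)\times_BB'$.
\end{thm}

\begin{proof}
Theorem~\ref{chow} gives a separating map on $X$. Lemma~\ref{sections}(1) gives a meromorphic map from $X$ to a projective space which embeds a neighbourhood of one fiber of $f$. Let $\psi\colon X\dashrightarrow\PP^N$ be their product, followed by the Segre embedding. It is separating by Lemma~\ref{formal}(1).

A fiber of $\Gamma_\psi\to B\times\PP^N$ is compact, so it has finite image in the Stein space $S$. It is therefore finite. Moreover $\Gamma_\psi\to B\times\PP^N$ is injective over a non-empty open subset of $B$, so it is bimeromorphic onto its image. Apply Proposition~\ref{pullback} with $U=B$. The morphism $\mu$ is compactly projective because $f'$ is.
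\end{proof}

\begin{rem}
We do not assert that the morphisms in Theorem~\ref{main} are globally projective, and for $f'$ this is false in general. Consider the family of plane cubics $y^2=x(x-1)(x-\lambda(t))$ over $\C$, where the entire function $\lambda$ has a zero of order $k$ at each integer $k\ge1$. The $j$-invariant has a pole of order $2k$ there. So every semistable model has, for each $k$, a fiber with at least $2k$ components. But a relatively ample bundle would have the same degree on all fibers.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{models}]
In case (1), apply Lemma~\ref{sections}(1) to $X\to B\to S$ and to the image in $S$ of the given compact set, which we may take to be non-empty. Then apply Proposition~\ref{pullback}.

In case (2), choose a line bundle $L$ on $X$ which is very ample over a non-empty open subset of $B$. After a projective modification of $B$, the pullback of $f_*L$ modulo torsion is a vector bundle $\mathcal E$, say of rank $N+1$. Then $X$ is bimeromorphic to a subvariety $Y\subseteq\PP(\mathcal E)$. Choose a general point $b$ of the above open set. Near $b$ the family $Y$ is flat and isomorphic to $X$, and $Y_b$ is irreducible, not uniruled, and contained in no hyperplane. The stabilizer of $Y_b$ in $G=\mathrm{PGL}_{N+1}$ acts faithfully on $Y_b$. It is finite, since otherwise it would contain $\mathbb G_a$ or $\mathbb G_m$, and $Y_b$ would be uniruled.

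Let $Q\to B$ be the projective bundle of non-zero linear maps from $\C^{N+1}$ to the fibers of $\mathcal E$, up to scalars. An invertible such map places a fiber of $Y$ in $\PP^N$. This defines a map $\rho\colon Q\dashrightarrow\Hilb(\PP^N)$. It is meromorphic, since in a local trivialization it is obtained from the classifying map of $Y$ by the algebraic action of $G$. On the invertible maps over $b$ it is an orbit map with finite fibers.

Fix such an invertible map $q$. Choose $\dim G$ ample divisors through $\rho(q)$ whose intersection meets the orbit in a finite set. Let $B_1$ be a component through $q$ of the intersection of their pullbacks to $\Gamma_\rho$. Then $\dim B_1\ge\dim B$, and $q$ is isolated in its fiber over $B$. So $B_1\to B$ is an alteration. The pullback of $\PP(\mathcal E)$ to $B_1$ has a tautological bimeromorphic trivialization, which is biholomorphic over a neighbourhood of $q$. Now apply Proposition~\ref{pullback} to the main component of $X\times_BB_1$.
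\end{proof}

\subsection{The obstruction}

\begin{prop}\label{obstruction}
Let $B^\dagger\to B$ be a modification of varieties. Suppose that $B^\dagger$ contains an irreducible analytic surface $F$ with a projective surjective morphism $F\to R$ to a non-compact curve. Then there is a projective surjective morphism $X\to B^\dagger$ with general fiber $\PP^1$ such that $X\to B$ has no semistable reduction over any discrete alteration of $B$. If $B^\dagger$ is smooth, so is $X$.
\end{prop}

\begin{proof}
Choose a closed discrete sequence of distinct general points $r_1,r_2,\dots$ of $R$. Over $r_i$ choose $i$ distinct smooth points of $F$ at which $F\to R$ is a submersion. Together they form a closed discrete set $A\subseteq B^\dagger$. Let $\I$ be its ideal, and let $\J$ be the ideal of $B^\dagger\times\{0\}$ in $B^\dagger\times\PP^1$. Define $X$ as the blow-up of $B^\dagger\times\PP^1$ along
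\[
\I\cdot(\I+\J)\cdot(\I+\J^2).
\]
This ideal becomes relatively generated over $B^\dagger$ after a twist by $\O_{\PP^1}(3)$, so $X\to B^\dagger$ is projective. If $B^\dagger$ is smooth, then $X$ results from three blow-ups with smooth centers.

Suppose that $f'\colon X'\to B'$ is a semistable reduction of $X\to B$ over a discrete alteration $B'\to B_1\xrightarrow{q}B$.

\smallskip
\noindent\emph{Step 1: The ideal $\I$ becomes a square on $B'$.}
The morphism $f'$ has local sections near every point of $B'$. Composing them with $X'\to X\to B^\dagger$ shows that $B'\to B$ lifts to $B^\dagger$ and that $\I\O_{B'}$ is invertible. Near a general point of a component of its divisor, write $\I\O_{B'}=(t^a)$, where $t$ is a coordinate. Let $y$ be a coordinate of $\PP^1$ at $0$. The modification $X'\to B'\times\PP^1$ factors through the normalized blow-up of $(t^a,y^2)$. If $a$ were odd, $t$ would vanish to order $2$ along the exceptional divisor of that blow-up, and hence along a divisor of $X'$. This is impossible, since $f'$ is flat with reduced fibers. So $a$ is even. It follows that no holomorphic arc in $B'$ has order $1$ with respect to $\I$. We shall construct such an arc.

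\smallskip
\noindent\emph{Step 2: A covering of an open part of $F$.}
Enlarge the set $\Sigma$ of Definition~\ref{discrete} so that $B\setminus\Sigma$ is smooth and $B^\dagger\to B$ is an isomorphism over it. Suppose first that $F\ne B^\dagger$, and let $\Sigma$ also contain the image of $F$. Let $\widehat B$ be a log resolution of the blow-up of $B^\dagger$ along $F$, such that the inverse image $\widehat\Sigma$ of $\Sigma$ has simple normal crossings and $\widehat B\setminus\widehat\Sigma=B\setminus\Sigma$. The local fundamental groups of $\widehat B\setminus\widehat\Sigma$ are abelian and generated by meridians. By Definition~\ref{discrete}(ii), they act with finite orbits on the sheets of $q$.

Let $D_0$ be a component of the exceptional divisor of the blow-up along $F$ which dominates $F$. Let $D$ be a component of $\widehat\Sigma$ mapping onto $D_0$, and put $D^\circ=D\setminus\Sing\widehat\Sigma$. The orbits of the meridian of $D$ on the sheets of $q$ form an unbranched covering $T\to D^\circ$. The map $D\to D_0$ is generically finite, and Lemma~\ref{sections}(1) applies to $D_0\to F\to R$, since $R$ is Stein. So we can find $\dim D-2$ sections of a line bundle on $D$ whose common zero set meets a fiber of $D\to F$ in an isolated point of $D^\circ$. A component $W$ of the zero set through this point is a surface, and $W\to F$ is an alteration.

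If $F=B^\dagger$, let $\widehat B$ be a log resolution of $B^\dagger$ with the same properties. Put $W=D=\widehat B$ and $D^\circ=\widehat B\setminus\widehat\Sigma$, and let $T$ be the covering given by $q$.

In both cases there is a nowhere dense analytic subset $\Theta\subseteq F$ such that, over $F\setminus\Theta$, the surface $W$ is contained in $D^\circ$ and is finite \'etale. The restriction of $T$ to $W$ thus gives an unbranched covering of $F\setminus\Theta$. Along any disc in $F$ meeting $\Theta$ at most at its center, its monodromy has finite orbits. Indeed, after a finite base change every lift of the punctured disc to $W$ extends across the puncture, and the local groups on $\widehat B$ have finite orbits.

\smallskip
\noindent\emph{Step 3: An arc of order one.}
Only finitely many components of $\Theta$ dominate $R$, since they all meet a fixed compact fiber. Each is finite over $R$. So their union meets the fibers over the $r_i$ in a bounded number of points, and it misses some $p\in A$. Choose coordinates $(x,t)$ on $F$ at $p$, with $t$ pulled back from $R$. Near $p$ we have $\Theta\subseteq\{t=0\}$. Let $e$ be the length of an orbit of the loop around $t=0$ on the covering of Step~2. The arc
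\[
\tau\longmapsto(x,t)=(\tau,\tau^e)
\]
has order $1$ with respect to $\I$, and for $\tau\ne0$ it lifts to that covering. We obtain an arc $\gamma$ in $D$, of order $1$ with respect to $\I$, whose punctured part lies in $D^\circ$ and lifts to $T$.

If $D\ne\widehat B$, choose coordinates at $\gamma(0)$ adapted to $\widehat\Sigma$, with $D=\{z_1=0\}$. Replace the first component $0$ of $\gamma$ by $\tau^N$. The monodromy of the new arc is $m^N\beta$, where $m$ is the meridian of $D$, and $\beta$ is independent of $N$ and preserves a finite $m$-orbit of sheets. For a suitable $N\ge2$ it therefore fixes a sheet. The order with respect to $\I$ is still $1$.

In either case we now have an arc $\gamma$ in $\widehat B$ of order $1$ whose punctured part avoids $\widehat\Sigma$ and lifts to $B_1$. By Definition~\ref{discrete}(ii), the lift extends across the puncture. For large $l$ and small vectors $c$, the arcs $\gamma+c\tau^l$ have the same properties, and the values of their lifts at a fixed small $\tau\ne0$ fill an open subset of $B_1$. So one of these lifts meets the open set over which $B'\to B_1$ is an isomorphism. By properness it lifts to $B'$, contradicting Step~1.
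\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Clearly (a) implies (b).

Suppose that (c) fails. The set in (c) is analytic, so it contains an irreducible analytic curve $R$, which is non-compact because $S$ is Stein. Some component of $\pi^{-1}(R)$ dominates $R$ and has dimension at least two. Cut it by general sections through a general point, using Lemma~\ref{sections}(1). This gives an irreducible surface $F\subseteq B$ which is projective and surjective over $R$. By Proposition~\ref{obstruction} with $B^\dagger=B$, condition (b) fails.

Finally assume (c), and let $f\colon X\to B$ be projective and surjective, with an $f$-ample bundle $L$. We may replace $S$ by the Stein factorization of $\pi$. If $S$ is a point, Theorem~\ref{main} applies. Otherwise $\pi$ is an isomorphism outside a closed discrete set $\{s_i\}$. Over a neighbourhood of $s_i$, embed $B$ in $\PP(\mathcal F_i)$, where $\mathcal F_i$ is the direct image of a relatively very ample bundle. The sheaf $\mathcal F_i$ is invertible outside $s_i$. So its first Fitting ideal $\mathfrak a_i$ is cosupported at $s_i$ and extends to a coherent ideal on $S$. Let $B^*$ be the blow-up of $S$ along $\prod_i\mathfrak a_i$. On $B^*$ the pullback of $\mathcal F_i$ modulo torsion is invertible, so $B^*\to S$ factors through $B$.

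Write $\mathfrak a_i\O_{B^*}=\O(-E_i)$, and let $X^*$ be the main component of $X\times_BB^*$. For sufficiently large integers $n_i$, the bundle $L(-\sum n_iE_i)$ is ample on every fiber of $X^*\to S$. Hence Theorem~\ref{main} applies to $X^*\to B$. Since $X^*\to X$ is a modification, we obtain (a).
\end{proof}

\begin{cor}\label{proper}
There is a compactly projective surjective morphism from a complex manifold to $\C^3$ which has no semistable reduction over any discrete alteration of $\C^3$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{obstruction} to the blow-up $B^\dagger$ of a line in $\C^3$, with $F=\PP^1\times\C$ the exceptional divisor.
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[AK]{AK} D.~Abramovich, K.~Karu, Weak semistable reduction in characteristic 0, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin, J.~W{\l}odarczyk, Relative desingularization and principalization of ideals, arXiv:2003.03659.

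\bibitem[ALT]{ALT} K.~Adiprasito, G.~Liu, M.~Temkin, Semistable reduction in characteristic 0, arXiv:1810.03131.

\bibitem[BeMa]{BeMa} K.~Behrend, Yu.~Manin, Stacks of stable maps and Gromov--Witten invariants, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem[BM]{BM} E.~Bierstone, P.~Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Cor]{Cor} M.~Cornalba, A simple proof of the projectivity of Kontsevich's space of maps, Rend. Lincei Mat. Appl. \textbf{21} (2010), 401--413.

\bibitem[deJ]{deJ} A.~J.~de Jong, Families of curves and alterations, Ann. Inst. Fourier \textbf{47} (1997), 599--621.

\bibitem[EH]{EH} M.~Enokizono, K.~Hashizume, Semistable reduction for complex analytic spaces, Trans. Amer. Math. Soc. \textbf{378} (2025), 7667--7688; arXiv:2404.05124.

\bibitem[FP]{FP} W.~Fulton, R.~Pandharipande, Notes on stable maps and quantum cohomology, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

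\bibitem[Hir]{Hir} H.~Hironaka, Flattening theorem in complex-analytic geometry, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[Jia]{Jia} Z.~Jiang, An approach to the abundance conjecture for K\"ahler varieties via algebraic reduction, arXiv:2604.03879.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[Kol]{Kol} J.~Koll\'ar, Projectivity of complete moduli, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Nak]{Nak} N.~Nakayama, The lower semi-continuity of the plurigenera of complex varieties, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[Tak]{Tak} S.~Takayama, Adjoint linear series on weakly 1-complete K\"ahler manifolds I: Global projective embedding, Math. Ann. \textbf{311} (1998), 501--531.

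\bibitem[W{\l}o]{Wlo} J.~W{\l}odarczyk, Resolution of singularities of analytic spaces, Proceedings of the G\"okova Geometry-Topology Conference 2008, 31--63.

\end{thebibliography}

\end{document}
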